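\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}

\begin{document}

\title{On families of Tverberg types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Tverberg's theorem, any $(d+1)(r-1)+1$ points in $\RR^d$ can be split into $r$ parts with intersecting convex hulls. The sizes of the parts form the type of the partition. White showed that any one type with parts of size at most $d+1$ can be the only type that a point set admits. We show that whole families of types can be prescribed. For $r=3$, every nonempty family occurs. For $r\ge d(m+3d)$, every family of $m$ types without singleton parts occurs, with the points in convex position. For large $r$ this determines all the families that arise from generic sets in convex position. The required size of $r$ is sharp up to a factor polynomial in $d$: if $d$ is large and $5\le r\le p(d)/d^5$, where $p$ is the partition function, then almost no family occurs.
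\end{abstract}

\section{Introduction}

Let $d\ge1$, $r\ge2$ and $n=T(d,r)=(d+1)(r-1)+1$. Tverberg \cite{tverberg} proved that every set $X$ of $n$ points in $\RR^d$ has a \emph{Tverberg partition}, that is, a partition into $r$ parts whose convex hulls share a point. Call $X$ \emph{generic} if its coordinates are algebraically independent. Such a set is in strong general position \cite{perles}, and the parts of its Tverberg partitions have at most $d+1$ points each. Accordingly, a \emph{type} is a multiset of integers $a_1,\ldots,a_r\le d+1$ with sum $n$. We say that $X$ \emph{realizes} a family $\F$ of types if the multisets of part sizes of its Tverberg partitions are exactly the members of $\F$.

White \cite{white} proved that every family with a single member is realized, by a set with exactly $[(r-1)!]^d$ Tverberg partitions. Bukh, Loh and Nivasch \cite{bukh} found further sets with this number of partitions. They also studied which partitions must appear on $n$-point subsets of a very large set, a problem solved by P\'or \cite{por}; see \cite{bfs} for the consequences for part sizes. For $r=2$ White's theorem is the complete answer, because a generic set has only one Radon partition. For $r\ge3$ many types can appear together, and we ask which families are realized. We know of no earlier result that prescribes an arbitrary family. We prove the following two theorems:

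\begin{thm}\label{large}
Let $\F$ be a family of $m\ge1$ types, none of which has a part of size $1$. If $r\ge d(m+3d)$, then $\F$ is realized by a generic set of $n$ points in convex position in $\RR^d$.
\end{thm}

\begin{thm}\label{three}
If $r=3$, then in every dimension $d$, every nonempty family of types is realized by a generic set of $n$ points in $\RR^d$.
\end{thm}

We will record a type by its \emph{codimensions} $c_i=d+1-a_i$, arranged so that $c_1\ge\cdots\ge c_r\ge0$. Their sum is $d$. Types therefore correspond to integer partitions of $d$ into at most $r$ parts, and for $r\ge d$ their number is the partition function $p(d)$.

\begin{rmk}
Theorem \ref{large} excludes only the type $(d,0,\ldots,0)$, and this type cannot appear in convex position. Hence for $r\ge d(p(d)+3d)$, a family of types is realized by a generic set in convex position if and only if it is nonempty and omits this one type.
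\end{rmk}

A lower bound on $r$ of about this size is necessary. Let $N(d,r)$ be the number of families of types that are realized by some set of $n$ points, generic or not.

\begin{thm}\label{count}
We have $\log_2N(d,r)=O(rd^3\min(r,d)\log r)$, with an absolute implied constant. If $r\ge4$, then $\log_2N(d,r)\ge\lfloor d/25\rfloor^3$. In particular, $N(d,r)=2^{\Theta(d^3)}$ for every fixed $r\ge4$.
\end{thm}

\begin{cor}\label{threshold}
As $d\to\infty$, the proportion of realized families among the families of types without singleton parts tends to $0$, uniformly for $5\le r\le p(d)/d^5$. Thus, if $r_0(d)$ is the least integer such that all nonempty families of this kind are realized whenever $r\ge r_0(d)$, then for large $d$
$$p(d)/d^5\le r_0(d)\le d(p(d)+3d).$$
\end{cor}

We leave two questions open: whether every nonempty family is realized when $r=4$, and whether Theorem \ref{large} extends to families containing $(d,0,\ldots,0)$ once convex position is dropped.

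Section 2 describes a lifting operation used in all our constructions. Sections 3--5 prove the three theorems in order, and we end by counting the Tverberg partitions of the sets obtained.

\section{Construction}

It is convenient to work with vectors. A \emph{configuration of dimension $k\ge0$} is an indexed family $V$ of $T(k,r)$ vectors in $\RR^{k+1}$, with repetitions allowed, on all of which some linear functional is positive. A \emph{solution} for a partition $V_1,\ldots,V_r$ of $V$ is a choice of weights $\lambda_v\ge0$, not all zero, such that $\sum_{v\in V_i}\lambda_vv$ does not depend on $i$. This common sum is necessarily nonzero.

Rescaling the vectors so that the functional equals $1$ turns them into points of a $k$-dimensional affine space. The partitions that have a solution are exactly the Tverberg partitions of these points, and we call them the Tverberg partitions of $V$. The codimension of a part $V_i$ is $k+1-|V_i|$. We say that $V$ is \emph{stable} if in every solution, for every partition, all the weights are positive.

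\begin{lem}\label{stable}
If $V$ is stable, then each Tverberg partition has a unique solution up to scaling, and all configurations close enough to $V$ have the same Tverberg partitions as $V$.
\end{lem}
\begin{proof}
The weights satisfy $T(k,r)-1$ homogeneous linear equations in $T(k,r)$ unknowns. If the kernel contained a positive vector and had dimension at least $2$, it would contain a nonzero vector on the boundary of the positive orthant, contrary to stability. So for a Tverberg partition the system has full rank, and its positive solution persists under small perturbations. Having no solution is also an open condition, by compactness of the simplex of normalized weights.
\end{proof}

In particular, a stable configuration of dimension $d$ can be replaced by a generic subset of $\RR^d$ with the same Tverberg partitions.

Let $V$ be stable, and fix a solution for each of its Tverberg partitions. Given \emph{heights} $h:V\to\RR$, the \emph{lift} of $V$ consists of the vectors $(v,h(v))$ for $v\in V$, together with $r-1$ copies of $(0,\ldots,0,1)$. It is a configuration of dimension $k+1$. In a Tverberg partition of $V$, the height of the part $V_i$ is
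$$H_i=\sum_{v\in V_i}\lambda_vh(v).$$
A part \emph{wins} if its height is strictly larger than all the others.

\begin{lem}\label{lift}
Suppose that every Tverberg partition of $V$ has a winner. Then the lift is stable. Its Tverberg partitions are obtained from those of $V$ by adding one new vector to each part except the winner, in all $(r-1)!$ ways. The old vectors keep their weights, and the vector added to $V_i$ has weight $\max_lH_l-H_i$.
\end{lem}
\begin{proof}
The weights described are clearly solutions. Conversely, take any solution for a partition of the lift. Some part contains no new vector. Since the common sum is nonzero, the old weights are not all zero, so after scaling they form the chosen solution of a Tverberg partition of $V$. The last coordinate of the common sum is at least every $H_i$, and equals the height of the part without new vectors. That part is therefore the winner. Each of the other $r-1$ parts needs a new vector of positive weight, and so has exactly one.
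\end{proof}

We apply this lemma repeatedly, and refer to the lift from dimension $j-1$ to dimension $j$ as \emph{step $j$}. Vectors keep their names when lifted, and any height that is not specified is $0$. A step increases the codimension of the winner by $1$ and leaves the other codimensions unchanged. To find the final types, we therefore only need to count wins.

\begin{rmk}
The $r-1$ new vectors play the role of the points that White \cite{white} places on each coordinate axis, and the recursion is closely related to the stair-convex one in \cite{bukh}. If we start from $r$ copies of $1\in\RR$ and at each step give height $1$ to one of them, we recover White's theorem. Our task is to make the winners depend on the partition in a controlled way.
\end{rmk}

\section{Proof of Theorem \ref{large}}

Write $\F=\{c^1,\ldots,c^m\}$. The hypothesis means that $c^s_2\ge1$ for all $s$, so $d\ge2$. Number the types so that $c_2^1\ge\cdots\ge c_2^m$, and let $c^*$ be a member of $\F$ for which $c_1+c_2$ is smallest.

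We will lift a configuration of dimension $2$, giving nonzero heights only to its own vectors. All winners are then determined by the planar partition. Certain planar partitions will lead to the types $c^1,\ldots,c^m$, and all the others will lead to $c^*$.

The parts will be numbered $1,\ldots,r$, and we write $S=1$ and $P=r$. Split $\{1,\ldots,r-1\}$ into blocks $B_0,\ldots,B_{m+1}$, with $S\in B_0$ and $|B_u|=d-2$ for $u\ge1$. Write $D=B_{m+1}=\{i_3,\ldots,i_d\}$. Put $K=100$, and let $w_i=0$ for $i\in B_0$ and $w_i=K^u$ for $i\in B_u$, $u\ge1$.

\subsection*{The intended winners}

Split the steps $3,\ldots,d$ into sets $J_1,\ldots,J_d$ with
$$|J_1|=c_1^*-1,\qquad |J_2|=c_2^*-1,\qquad |J_t|=c_t^*\quad(t\ge3).$$
List the $d-1-c_2^*$ steps outside $J_2$ in a fixed order that begins with $J_1$. For each $s$, assign to every step $j$ a part $f_s(j)$ as follows. The first $c_2^s-1$ steps of the list go to $S$. The next $c_1^s-c_2^*$ steps of the list, and all of $J_2$, go to $P$. The remaining steps go to the $d-2$ members of $B_s$, which receive $c_3^s,\ldots,c_d^s$ steps respectively. This makes sense because
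$$2c_1^s\ge c_1^s+c_2^s\ge c_1^*+c_2^*\ge2c_2^*.$$
The middle inequality also shows that $f_s(j)\in\{S,P\}$ for $j\in J_1$. In total, $S$ receives $c_2^s-1$ steps and $P$ receives $c_1^s-1$. By the numbering of the types, for each $j$ there is an integer $0\le s_j\le m$ such that
\begin{equation}\label{sj}
f_s(j)=S\iff s\le s_j.
\end{equation}

\subsection*{The planar configuration}

Let $Z$ be a set of $r-1$ indices, split into nonempty sets $Z_1,\ldots,Z_m$ and sets $Q_3,\ldots,Q_d$ of size $3d$ each. The bound on $r$ leaves enough room for this, and for the blocks above. Put $Q=Q_3\cup\cdots\cup Q_d$, and fix numbers $b_z\in[10,11]$, for $z\in Q$, that are linearly independent over the rationals.

We use positive parameters $\delta,\kappa,\eps,1/C$, in this order, each sufficiently small in terms of everything chosen before it. Implied constants in this section depend only on $d,r,m$. Put $\Delta=\delta K^m$ and
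$$\theta_z=\begin{cases}1+\delta K^s&\text{if $z\in Z_s$}\\ 1+3\Delta&\text{if $z\in Q$.}\end{cases}$$
All these numbers lie in the interior of $I=[1,1+4\Delta]$. Let $g_i=w_i-\kappa(i-1)$, and let $V$ consist of the following $3r-2$ vectors, where each $z\in Z$ is identified with its vector:
\begin{align*}
x^i&=(0,g_i,1), & y^i&=(1,-w_i,0) && (1\le i<r),\\
x^P&=(0,-1/\eps,1), & z&=(\eps\theta_z,1,0) && (z\in Z).
\end{align*}
The sum of the first and third coordinates is positive on $V$, so $V$ is a configuration.

For a permutation $\si$ of $\{1,\ldots,r-1\}$, define $\ell_i(\xi)=g_i-w_{\si(i)}\xi$ and $e_i=w_i-w_{\si(i)}$. Thus $\ell_i=e_i+O(\delta)$ on $I$. Call $\si$ \emph{aligned} if it maps every block to itself.

\begin{lem}\label{top}
For every $\si$ there is an index $G=G(\si)<r$ such that, throughout $I$, we have $\ell_G\ge0$ and $\ell_G>\ell_i$ for all $i\ne G$. It satisfies $\si(G)\notin D$. If $\si$ is aligned, then $G=S$ and $\ell_G=0$. Otherwise, let $u$ be the largest index with $\si(B_u)\ne B_u$, and put $W=K^u$ and $\nu_i=e_G-e_i$. Then
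\begin{equation}\label{nu}
W/2\le e_G\le W,\qquad 0\le\nu_i\le2W,\qquad \nu_i\ge W/2\ \text{ for } i\notin B_u.
\end{equation}
\end{lem}
\begin{proof}
If $\si$ is aligned, then $\ell_i(\xi)=-w_i(\xi-1)-\kappa(i-1)$ and the claims are immediate. Otherwise $u\ge1$, and $\si$ maps some $i\in B_u$ into a lower block, so that $e_i\ge0.99W$. We also have $|e_i|\le W$ for all $i$, and $e_i\le0.01W$ for $i\notin B_u$. The indices that maximize the integer $e_i$ therefore lie in $B_u$. They have the same value of $w_{\si(i)}$, so their lines $\ell_i$ are parallel and distinct. Let $\ell_G$ be the highest of these lines. For small $\delta$ it is positive and above all other lines on $I$. The bounds \eqref{nu} follow, and $e_G>0$ implies $\si(G)\notin D$.
\end{proof}

\begin{lem}\label{planar}
The configuration $V$ is stable. Its Tverberg partitions are exactly the partitions
$$V_P=\{x^P,z^P\},\qquad V_G=\{x^G,y^{\si(G)}\},\qquad V_i=\{x^i,y^{\si(i)},z^i\}\quad(i\ne P,G),$$
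where $\si$ is arbitrary, $G=G(\si)$, and $(z^i)_{i\ne G}$ is an arbitrary enumeration of $Z$. Write $\theta=\theta_{z^P}$. We can give every $x^i$ weight $1$, and then every $y^i$ has weight $\theta+O(\eps)$, while
\begin{equation}\label{weights}
\lambda_{z^P}=1/\eps+\ell_G(\theta)+O(\eps),\qquad
\lambda_{z^i}=\ell_G(\theta)-\ell_i(\theta)+O(\eps)\quad(i\ne P,G).
\end{equation}
\end{lem}
\begin{proof}
Take any solution for any partition. Some part has no $y$-vector, and some part has no $z$-vector. Suppose that the third coordinate of the common sum is $0$. The part without $z$-vectors shows that the second coordinate is at most $0$, and the part without $y$-vectors then shows that the sum is zero, which is impossible. We may therefore scale the sum to be $(\xi,\zeta,1)$. Each part then contains exactly one $x^i$, with weight $1$, and we call that part $V_i$.

The part without $z$-vectors gives $\zeta\le K^{m+1}$. The part without $y$-vectors gives $\xi\le2\eps(\zeta+1/\eps)\le3$. So the $y$-vectors in each part have total weight at most $3$, and $V_S$ gives $\zeta\ge-3K^{m+1}$. It follows that the $z$-vectors have total weight $1/\eps+O(1)$ in $V_P$, and $O(1)$ in every other part.

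From $V_P$ we now get $\xi\ge\min_z\theta_z-O(\eps)>1$. In any other part the $z$-vectors contribute only $O(\eps)$ to $\xi$, so that part needs a $y$-vector. Hence each $V_i$ with $i<r$ contains exactly one, say $y^{\si(i)}$, and its weight is $\xi+O(\eps)$. Since $V_P$ contains none, $\xi\le\max_z\theta_z+O(\eps)$, and so $\xi\in I$.

Eliminating the weight of $y^{\si(i)}$ from the equations for $V_i$ gives
\begin{equation}\label{above}
\zeta-\ell_i(\xi)=\sum_{z\in V_i\cap Z}\lambda_z\,(1+\eps\theta_zw_{\si(i)})\qquad(i<r).
\end{equation}
Thus $\zeta\ge\ell_G(\xi)>\ell_i(\xi)$ for $i\ne G,P$. Every part other than $V_G$ therefore contains a $z$-vector of positive weight. So each contains exactly one, $V_G$ contains none, and $\zeta=\ell_G(\xi)$. All weights are positive. Finally, $V_P$ gives $\lambda_{z^P}=1/\eps+\zeta$ and $\xi=\theta+O(\eps)$, which together with \eqref{above} proves \eqref{weights}.

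Conversely, take a partition of the stated form. The equations $\xi=\theta(1+\eps\zeta)$ and $\zeta=\ell_G(\xi)$ have a solution with $\xi=\theta+O(\eps)\in I$. Set $\lambda_{z^P}=1/\eps+\zeta$, define the other $z$-weights by \eqref{above}, and determine the $y$-weights from the first coordinate. These weights are positive and form a solution.
\end{proof}

In each of these partitions, the parts $P$ and $G$ have codimension $1$ and all others have codimension $0$.

\subsection*{The heights}

Put $M=\delta K^{2m+2}$. Let $\tau_j(z)=M$ if $z\in Z_s$ for some $s$ with $f_s(j)=P$, and let $\tau_j(z)=-M$ for all other $z\in Z$.

At a step $j\in J_2$, take $h(x^P)=1$. Then $P$ always wins.

At a step $j\in J_1$, take $h(x^P)=1/\eps$ and $h(z)=-1+\eps\tau_j(z)$ for $z\in Z$. By Lemma \ref{planar},
\begin{equation}\label{J1}
H_G=0,\qquad H_i<0\quad(i\ne P,G),\qquad H_P=\tau_j(z^P)-\ell_G(\theta)+O(\eps).
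\end{equation}

At a step $j\in J_t$ with $t\ge3$, take $h=h'+Ch''$, where
$$h'(z)=\eps\tau_j(z)+\begin{cases}b_z&\text{if $z\in Q_t$}\\1&\text{otherwise,}\end{cases}
\qquad
h'(x^i)=\begin{cases}
-1/\eps&\text{if $i=P$}\\
20\delta K^{2s_j}&\text{if $i=S$}\\
-\frac12\delta K^{2v}&\text{if $i=f_v(j)\in B_v$, $1\le v\le m$}\\
-M&\text{otherwise,}
\end{cases}$$
and
$$h''(y^{i_t})=1,\qquad h''(y^i)=-1\quad(i\in D\setminus\{i_t\}),\qquad h''(x^i)=-1-2\Delta\quad(i\in D).$$
Write $H_i=H_i'+CH_i''$ accordingly. If $z^P\notin Q$, then \eqref{weights} gives
\begin{equation}\label{HP}
H'_P=\tau_j(z^P)+\ell_G(\theta)+O(\eps).
\end{equation}
Put $R_t=\si^{-1}(i_t)$, and call a part \emph{free} if its index is not in $D\cup\si^{-1}(D)$. By Lemma \ref{top}, the parts $P,G,R_3,\ldots,R_d$ are distinct.

\begin{lem}\label{free}
Let $j\in J_t$ with $t\ge3$. If $z^P\in Q$ or $R_t\notin D$, then $R_t$ wins step $j$. Otherwise every free part is higher than every part that is not free, and $H_i=H_i'$ for the free parts.
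\end{lem}
\begin{proof}
A free part has $H_i''=0$. A part that is neither free nor $R_t$ has $H_i''<0$. If $R_t\notin D$, then $H''_{R_t}=\theta+O(\eps)>0$. If $R_t\in D$, then $H''_{R_t}=\theta-1-2\Delta+O(\eps)$. This is positive when $z^P\in Q$, and negative otherwise, since then $\theta\le1+\Delta$. The claim follows for large $C$.
\end{proof}

\begin{lem}\label{types}
Every step has a winner. If $\si$ is aligned and $z^P\in Z_s$, then the final type is $c^s$. In all other cases it is $c^*$.
\end{lem}
\begin{proof}
\emph{Case 1: $z^P\in Q$.} Here $\tau_j(z^P)=-M$ and $\ell_G(\theta)\ge0$, so by \eqref{J1} the part $G$ wins all of $J_1$. The part $P$ wins $J_2$, and $R_t$ wins $J_t$ for $t\ge3$. These parts are distinct, so the final type is $c^*$.

\emph{Case 2: $z^P\notin Q$ and $\si$ is not aligned.} We use the notation of \eqref{nu}. In \eqref{J1} we have $H_P=-e_G+O(\delta)<0$, so again $G$ wins $J_1$ and $P$ wins $J_2$. If $t\ge3$ and $R_t\notin D$, then $R_t$ wins $J_t$.

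Suppose that $R_t\in D$ and $j\in J_t$. By Lemma \ref{free} we need only compare $H'$ on the free parts. Up to errors $O(\delta)$, a part containing a vector $z^i\in Q_t$ has $H'_i=b_{z^i}\nu_i$. By \eqref{nu}, \eqref{weights} and \eqref{HP}, every other part has $H'_i\le2W$, up to the same error.

There are $3d$ parts containing a vector of $Q_t$, and none of them is $P$ or $G$. At least one lies outside $B_u\cup D\cup\si^{-1}(D)$. That part is free and has $b_{z^i}\nu_i\ge5W$. Among the free parts with $z^i\in Q_t$, the maximum of $b_{z^i}\nu_i$ is attained only once, because the $\nu_i$ are integers and the $b_z$ are rationally independent. For small $\delta$ the maximizing part wins, and it is the same part for all $j\in J_t$.

This winner differs from $P$ and $G$. Being free, it differs from every $R_{t'}$. Winners found in this way for different $t$ are distinct, since a part contains at most one $z$-vector. The final type is therefore $c^*$.

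\emph{Case 3: $z^P\in Z_s$ and $\si$ is aligned.} Now $G=S$ and $\ell_G=0$. It suffices to show that $f_s(j)$ wins step $j$ for every $j$. This is clear for $j\in J_2$, and follows from \eqref{J1} for $j\in J_1$.

Let $j\in J_t$ with $t\ge3$. Since $R_t\in D$, we again compare $H'$ on the free parts, which are those outside $D$. For $i\ne S,P$, the weight of $z^i$ is $\delta K^sw_i+O(\kappa)$. Up to errors $O(\kappa)$ we thus have $H'_P=\tau_j(z^P)$, $H'_S=20\delta K^{2s_j}$, and
$$H'_i=\delta K^v\left(\beta_i K^s-\tfrac12K^v\right)\qquad\text{for } i=f_v(j)\in B_v,$$
where $1\le\beta_i\le11$. The last expression is negative for $v>s$, is at most $0.11\,\delta K^{2s}$ for $v<s$, and lies between $0.5\,\delta K^{2s}$ and $11\,\delta K^{2s}$ for $v=s$. Every other free part has $H'_i\le11\delta K^{2m}-M+O(\kappa)<0$.

If $f_s(j)=P$, then $\tau_j(z^P)=M$ and $P$ wins. Otherwise $H'_P<0$, and we use \eqref{sj}. If $f_s(j)=S$, then $H'_S\ge20\,\delta K^{2s}$ and $S$ wins. If $f_s(j)\in B_s$, then $H'_S\le0.002\,\delta K^{2s}$ and $f_s(j)$ wins.
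\end{proof}

\begin{cor}
The family $\F$ is realized by a generic set in convex position.
\end{cor}
\begin{proof}
Case 3 occurs for every $s$, and $c^*\in\F$. By Lemmas \ref{lift} and \ref{types}, the final configuration is stable and its types are exactly the members of $\F$.

Project this configuration to its first three coordinates. We obtain $V$ together with some zero vectors. When rescaled so that their first and third coordinates sum to $1$, the vectors of $V$ lie on two parallel lines. An arbitrarily small perturbation therefore moves them to distinct points of a strictly convex curve in this plane. Replace each zero projection by a tiny positive multiple of a further point of the curve, using distinct points.

Now no projected vector is a nonnegative combination of the others, so the same is true before projection. The corresponding points are thus in convex position. This is an open condition, so we may also make them generic. By Lemma \ref{stable}, these perturbations do not change the Tverberg partitions.
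\end{proof}

\section{Proof of Theorem \ref{three}}

Let $r=3$. The first few steps will select the value of $c_3$. Parts $1$ and $2$ will then compete for a number of steps, and the following lemma controls the outcome.

\begin{lem}\label{sequence}
Let $N\ge1$, and let $U$ be either $\{N\}$ or a nonempty subset of $\{0,\ldots,N-1\}$. There are real numbers $\alpha_1,\ldots,\alpha_N$ such that the sequences
$$\eta_1=\alpha_1,\qquad \eta_j=\beta_j\eta_{j-1}+\alpha_j\quad(2\le j\le N),\qquad\beta_j\in\{1,2\},$$
have no zero terms, and their numbers of positive terms form exactly the set $U$.
\end{lem}
\begin{proof}
If $U=\{N\}$, take all $\alpha_j=1$. Otherwise take $\alpha_1=-1$, and choose $\alpha_2,\ldots,\alpha_N\ge0$ in order. A sequence that first becomes positive at index $j$ then has exactly $N+1-j$ positive terms.

If $N+1-j\notin U$, take $\alpha_j=0$, so that no sequence changes sign at $j$. If $N+1-j=\min U$, take $\alpha_j$ so large that all values of $\eta_j$ are positive. In the remaining case, some sequence is still negative at $j-1$, by induction. The finite set of negative values of $\beta_j\eta_{j-1}$ then has at least two elements. Take $-\alpha_j$ strictly between two consecutive ones. Then some sequence first becomes positive at $j$, and another stays negative. If $\min U=0$, some sequence stays negative to the end.
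\end{proof}

Let $v_1>\cdots>v_{g+1}$ be the values taken by $c_3$ on $\F$. They lie between $0$ and $d/3$, so $g\le d/3$. Put
$$N_s=d-g-v_s,\qquad U_s=\{c_2: c\in\F,\ c_3=v_s\}.$$
Then $1\le N_1<\cdots<N_{g+1}$. If $c\in\F$ has $c_3=v_s$, then $N_s-c_2=c_1-g\ge0$. Equality forces $c_1=c_2=c_3=d/3$, and in that case $U_s=\{N_s\}$. Lemma \ref{sequence} therefore applies to $N_s$ and $U_s$, and gives numbers $\alpha^s_j$. For small $\eps>0$ and $1\le j\le d-g$, define
$$q^s_j=\begin{cases}\eps^s\alpha_j^s&\text{if $j\le N_s$}\\-2^{d+1}&\text{otherwise.}\end{cases}$$

Start in dimension $0$ with $x^1=x^2=x^3=1$, each of weight $1$, and let part $i$ be the part containing $x^i$. Denote the two vectors added at step $j$ by $y^j$ and $z^j$.

At steps $1,\ldots,g$, take $h(x^1)=1$. Part $1$ wins, and $y^j,z^j$ go to parts $2,3$ in either order, with weight $1$. For $s\le g$, let $\omega_s=1$ if $y^s$ is in part $2$, and $\omega_s=0$ otherwise. Put $\omega_{g+1}=1$. The \emph{class} of the partition is the least $s$ with $\omega_s=1$. Every class occurs.

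At step $g+j$, take
$$h(y^s)=q_j^s\quad(s\le g),\qquad h(x^2)=q_j^{g+1},\qquad h(x^3)=-\sum_{s=1}^{g+1}q_j^s.$$
If $j=1$, subtract a further $1$ from $h(x^3)$. If $j\ge2$, also take $h(y^{g+j-1})=-1$ and $h(z^{g+j-1})=-2$. Put $q_j=\sum_s\omega_sq_j^s$. As long as the earlier steps have winners, Lemma \ref{lift} shows that the vector $H^j$ of heights at step $g+j$ satisfies
\begin{equation}\label{rec}
H^1=(0,q_1,-q_1-1),\qquad H_i^j=(0,q_j,-q_j)_i-\beta_{ij}\Big(\max_lH_l^{j-1}-H_i^{j-1}\Big).
\end{equation}
Here the two losers of the previous step have multipliers $\beta_{ij}$ equal to $1$ and $2$, and both orders occur. For the previous winner the last term is zero.

\begin{lem}
For small $\eps$, every step has a winner, and the partitions of class $s$ have exactly the types $(d-u-v_s,u,v_s)$ with $u\in U_s$.
\end{lem}
\begin{proof}
For $j\le N_s$ we have $q_j=\eps^s(\alpha_j^s+O(\eps))$, because $N_{s'}\ge N_s$ whenever $\omega_{s'}=1$. We use \eqref{rec} and induction on $j\le N_s$. The heights $H_1^j$ and $H_2^j$ are $O(\eps^s)$, while $H_3^j$ lies within $O(\eps)$ of $[-2^{j-1},-1]$. So part $3$ loses. The numbers $\eta_j=\eps^{-s}(H_2^j-H_1^j)$ satisfy
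$$\eta_1=\alpha_1^s+O(\eps),\qquad\eta_j=\beta_j\eta_{j-1}+\alpha_j^s+O(\eps),$$
where $\beta_j$ is the multiplier of whichever of parts $1,2$ lost the previous step. For small $\eps$, their signs agree with those in Lemma \ref{sequence}, so each of these steps has a winner. All choices of the $\beta_j$ occur. Hence the number of these steps won by part $2$ ranges exactly over $U_s$.

For $j>N_s$ we have $q_j\le-2^{d+1}+O(\eps)$, so $H_1^j,H_2^j\le0$. The term subtracted from the height of part $3$ in \eqref{rec} is at most $2^d+O(\eps)$ when $j=N_s+1$, and is zero after a win of part $3$. So $H_3^j>0$, and part $3$ wins all of the last $v_s$ steps.
\end{proof}

Taking the union over $s$ gives exactly $\F$, and Theorem \ref{three} follows from Lemma \ref{stable}.

\section{Proof of Theorem \ref{count}}

For the upper bound we count sign patterns, as Goodman and Pollack \cite{goodman} did for order types. We use the following consequence of \cite[Theorem 6.2.1]{matousek}: any $s$ real polynomials of degree at most $e$ in $k\ge2$ variables have at most $(50es)^k$ sign patterns in $\{-,0,+\}^s$.

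\begin{lem}
$\log_2N(d,r)=O(rd^3\min(r,d)\log r)$.
\end{lem}
\begin{proof}
Put $\rho=\min(r,d+1)$, and number the $n$ points. By the theorems of Helly and Carath\'eodory, a partition is Tverberg if and only if every $\rho$ of its parts contain subsets of size at most $d+1$ whose convex hulls meet. The Tverberg partitions are thus determined by which $\rho$-tuples of disjoint subsets of size at most $d+1$ have intersecting hulls. There are at most $(r+1)^n$ such tuples, and also at most $(n+1)^{(d+1)^2}$. Using the first bound for $r\le d+1$ and the second otherwise, their number is $2^{O(\rho d\log r)}$.

The hulls in a given tuple meet if and only if a certain matrix has a nonzero nonnegative vector in its kernel. This matrix has at most $\rho(d+1)$ rows and columns, and its entries are $0$, $\pm1$, or signed coordinates of the points. Applying Cramer's rule to such a kernel vector of minimal support, we see that its existence is determined by the signs of the minors. There are at most $4^{\rho(d+1)}$ minors.

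The realized family is therefore determined by the signs of $2^{O(\rho d\log r)}$ polynomials of degree at most $\rho(d+1)$ in $nd=O(rd^2)$ variables. The bound follows.
\end{proof}

For the lower bound we store many bits in the digits of a single parameter, a device known from lower bounds on VC-dimension \cite{bartlett}.

\begin{lem}
If $r\ge4$ and $L=\lfloor d/25\rfloor$, then $N(d,r)\ge2^{L^3}$.
\end{lem}
\begin{proof}
Assume $L\ge1$. For each $E\subseteq\{1,\ldots,L\}^3$ we build a stable configuration whose family of types determines $E$. Put $B=4L\cdot3^{L+1}$ and $\Theta_{uv}=\sum_{w:(u,v,w)\in E}3^w$, and let $\eps>0$ be small.

Start with $x^1=\cdots=x^r=1$, each of weight $1$. At each of the first $4L$ steps, mark one new vector. Its \emph{value} is its weight if it lies in part $2$, and $0$ otherwise. Call a function of the partition \emph{available} if it is an affine function of the values defined so far. We can make any available function the height of part $2$, by using its constant term as the height of $x^2$ and its coefficients as the heights of the marked vectors.

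At the first $3L$ steps take $h(x^1)=\eps^2$ and $h(x^2)=\eps^2-1$. Part $1$ wins, and the new vectors have weight $1$ in part $2$ and weight $\eps^2$ elsewhere. The $3L$ values range independently over $\{0,1\}$. Name them $\alpha_u,\beta_w,\gamma_w$, where $1\le u,w\le L$.

At step $3L+v$, for $1\le v\le L$, take $h(x^1)=\eps$ and give part $2$ the height $\eps-B-\sum_u\alpha_u\Theta_{uv}$. The other parts have height $O(\eps^2)$, so part $1$ wins. The new value $\psi_v$ is either $0$ or $B+\sum_u\alpha_u\Theta_{uv}$, and both occur. Outside part $2$, all marked vectors have weight $O(\eps)$.

Call the partition \emph{valid} if
$$\sum_u\alpha_u=1,\qquad\sum_w\gamma_w=1,\qquad\sum_v\psi_v=B+\sum_w(\beta_w+\gamma_w)3^w.$$
In that case there are unique $u,v,w$ with $\alpha_u,\psi_v,\gamma_w\ne0$. By uniqueness of expansions in base $3$, the last equation forces $(u,v,w)\in E$. Conversely, every triple in $E$ arises from a valid partition. In a valid partition, the available functions
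$$F_1=\sum_ll\alpha_l,\qquad F_2=\frac1B\sum_ll\psi_l,\qquad F_3=\sum_ll\gamma_l$$
satisfy $F_1=u$, $v\le F_2\le v+\frac14$ and $F_3=w$. The three equations defining validity involve only bounded integers. Combining them with rapidly increasing integer coefficients gives an integer-valued available function $F$ that vanishes exactly on the valid partitions.

Let $F'$ be a rational-valued available function, let $a$ be irrational, and let $i\ne2$. To \emph{test $F'>a$ on part $i$}, give part $2$ the height $a-F'$, and take $h(x^l)=-1$ for $l\ne2,i$. For small $\eps$, part $i$ wins if $F'>a$, and part $2$ wins otherwise.

Put $a=1/\sqrt2$. For $l=1,\ldots,L$, test $F_1>l-a$ on part $3$, test $F_2>l-a$ on part $4$, and test $F_3>l-a$ twice on part $1$. Then test $F>-a$ and $-F>-a$ on part $1$. It wins both of these last two tests if the partition is valid, and exactly one otherwise. So part $1$ wins an even number of the $4L+2$ tests exactly when the partition is valid. In that case parts $3,4,1$ win $u$, $v$ and $2w+2$ tests respectively.

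Finally, by giving height $1$ to the appropriate $x^i$, let part $3$ win $2L$ further steps, part $2$ win $4L$, and part $1$ win all the rest. In every partition, the final codimensions of parts $4,3,2,1$ then lie in $[0,L]$, $[2L,3L]$, $[4L,10L]$ and $[13L,d]$ respectively, and the others are $0$. The type therefore determines how many tests each part won, and the family of types determines $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Let $k$ be the number of types. There are $2^{k-1}$ families without singleton parts, so it suffices to show that $\log_2N(d,r)=o(k)$. For $r=5,6$ we have $\log_2N=O(d^3)$ and $k=\Omega(d^4)$. For $7\le r\le d$ we have $\log_2N=O(d^5\log d)$ and $k=\Omega(d^6)$. For $d\le r\le p(d)/d^5$ we have $k=p(d)$, and the classical estimate $\log p(d)=O(\sqrt d)$ gives $\log_2N=O(p(d)/\sqrt d)$. The upper bound on $r_0(d)$ follows from Theorem \ref{large}.
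\end{proof}

\subsection*{The number of Tverberg partitions}

White's sets have $[(r-1)!]^d$ Tverberg partitions, the number appearing in Sierksma's conjecture (see \cite{white,bukh}). Prescribing a whole family of types requires no additional partitions:

\begin{prop}
The sets constructed for Theorems \ref{large}, \ref{three} and \ref{count} have exactly $[(r-1)!]^d$ Tverberg partitions.
\end{prop}
\begin{proof}
The starting configuration of dimension $0$ has one Tverberg partition, and the one in Lemma \ref{planar} has $[(r-1)!]^2$. By Lemma \ref{lift}, each step multiplies the number by $(r-1)!$. By Lemma \ref{stable}, the final perturbation preserves it.
\end{proof}

\end{document}
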